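\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof that Stolz angles can have \\ sparse images at Plessner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(z) = \sum_{k \ge 1} \xi_k z^{2^k}/\sqrt{k}$, with independent standard complex Gaussian coefficients $\xi_k$. Ivrii proved that almost surely, a.e.~boundary point is a Plessner point of $f$ at which the non-tangential range has zero area and the images of Stolz angles have asymptotic density zero. We give a short proof of this theorem which does not use Brownian motion. Both statements about area come from one inequality, obtained by stopping the submartingale $\log|1 - S_n/a|$, where $S_n$ are the partial sums of the series.
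\end{abstract}

\section{Introduction}

Suppose that $f$ is holomorphic in the unit disk $\mathbb{D}$. One calls $\zeta \in \partial\mathbb{D}$ a {\em Fatou point} when the non-tangential limit of $f$ at $\zeta$ exists and is finite, and a {\em Plessner point} when $f$ maps each truncated Stolz angle at $\zeta$ onto a dense subset of the plane. By a classical theorem of Plessner \cite{plessner}, \cite[Chapter 6]{pommerenke}, the points which are of neither kind form a set of measure zero.

Problems 5.20 and 5.57 in \cite{hayman}, posed by Collingwood and Baernstein, ask if the dense sets in this theorem can be required to have complements of zero area, or even of zero capacity. Although Plessner's theorem does admit a strengthening, due to Gardiner and Manolaki \cite{gardiner-manolaki}, both problems were recently answered in the negative by Ivrii \cite{ivrii}. The example is
\begin{equation}
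\label{eq:f-def}
f(z) = \sum_{k=1}^\infty \frac{\xi_k}{\sqrt{k}} \, z^{2^k},
\end{equation}
where the $\xi_k$ are independent and have density $\pi^{-1} e^{-|w|^2}$ with respect to the area measure $m_2$.

Write $R_\alpha(f,\zeta)$ for the set of $a \in \mathbb{C}$ such that the solutions of $f(z) = a$ in the Stolz angle $\Gamma_\alpha(\zeta)$ accumulate at $\zeta$. The union of these sets over $0 < \alpha < \pi$ is the {\em non-tangential range} $R_\Delta(f,\zeta)$. The purpose of this note is to give a simpler proof of the main theorem of \cite{ivrii}:

\begin{theorem}[Ivrii]
\label{main-thm}
With probability one, the series (\ref{eq:f-def}) is absolutely and uniformly convergent on each compact subset of $\mathbb{D}$, its sum $f$ is holomorphic, and the following hold at a.e.~$\zeta \in \partial\mathbb{D}$:

{\em (i)} $\liminf_{r \to 1} |f(r\zeta)| = 0$, $\ \limsup_{r \to 1} |f(r\zeta)| = \infty$, and $\zeta$ is a Plessner point.

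{\em (ii)} $m_2(R_\Delta(f,\zeta)) = 0$.

{\em (iii)} For all $0 < \alpha < \pi$,
$$
\lim_{R \to \infty} \frac{m_2 \bigl (f(\Gamma_\alpha(\zeta)) \cap B(0,R) \bigr )}{\pi R^2} = 0.
$$
\end{theorem}

As in \cite{ivrii}, we approximate $f$ in a Stolz angle by the partial sums of the series at the vertex, and use Fubini's theorem to pass from a fixed vertex to almost every vertex. From there, the proof in \cite{ivrii} embeds the partial sums in a planar Brownian motion and treats the three parts separately. It uses recurrence and the reflection principle for (i), Spitzer's test for the rate of approach to a point \cite{spitzer} for (ii), and Spitzer's asymptotics for the area of the Wiener sausage \cite{spitzer2} for (iii).

We replace all of this with two observations. First, (i) only requires the partial sums to be unbounded, since Plessner's theorem then supplies the returns to the origin. Second, (ii) and (iii) both follow from the assertion that the image of a small truncated Stolz angle has small weighted area (Lemma \ref{small-images}), which in turn follows from an elementary bound on the probability of hitting a small ball (Lemma \ref{hitting}). Besides Plessner's theorem, which is also used in \cite{ivrii}, the proof needs only the Borel-Cantelli lemma, Fubini's theorem and optional stopping at a bounded time.

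\begin{remark}
(i) The idea of stopping a logarithm is classical. It is the usual way to compute the exit probabilities of planar Brownian motion from an annulus \cite[Chapter 3]{morters-peres}, and Lemma \ref{hitting} is a variant of Doob's inequality for the minimum of a submartingale \cite[Chapter VII]{doob}. It is also well known that the radial and angular behaviour of a Bloch function are closely related, see e.g.~\cite{ccp}. Our contribution is to notice that these tools suffice for Theorem \ref{main-thm}.

(ii) The Wiener sausage gives sharper quantitative bounds on area than our argument does, but the theorem does not need them. The paper \cite{ivrii} also contains an independent second theorem, on the Hausdorff dimension of non-tangential ranges, which we do not discuss.
\end{remark}

\subsection{Notation}

We follow the notation of \cite{ivrii}. Given $\zeta \in \partial\mathbb{D}$, $0 < \alpha < \pi$, $0 < h < 1$ and an integer $n \ge 1$, put $A = \sec(\alpha/2) > 1$ and
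\begin{align*}
\Gamma_\alpha(\zeta) & = \bigl \{ z \in \mathbb{D} \, : \, |z - \zeta| < A(1-|z|) \bigr \}, \\
\Gamma_\alpha(\zeta,h) & = \bigl \{ z \in \Gamma_\alpha(\zeta) \, : \, 1 - |z| < h \bigr \}, \\
V_\alpha(\zeta,n) & = \bigl \{ z \in \Gamma_\alpha(\zeta) \, : \, 2^{-n-1} < 1 - |z| \le 2^{-n} \bigr \}.
\end{align*}
Thus, the truncated Stolz angle $\Gamma_\alpha(\zeta,2^{-N})$ is covered by the pieces $V_\alpha(\zeta,n)$ with $n \ge N$. The open ball with center $w$ and radius $r$ is denoted by $B(w,r)$.

\section{Two lemmas in probability}
\label{sec:probability}

For $n \ge 0$ and $\zeta \in \partial\mathbb{D}$, let
$$
S_n(\zeta) = \sum_{k=1}^n \frac{\xi_k}{\sqrt{k}} \, \zeta^{2^k}, \qquad H_n = \sum_{k=1}^n \frac{1}{k}.
$$
Throughout this section, $\zeta$ is fixed and we write $S_n = S_n(\zeta)$. This is a random walk which starts at $S_0 = 0$ and has independent, rotationally invariant steps. For $n \ge 1$, the variable $S_n$ is a centered complex Gaussian with $\mathbb{E}|S_n|^2 = H_n$.

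\begin{lemma}
\label{unbounded}
Almost surely, $\sup_n |S_n| = \infty$.
\end{lemma}

\begin{proof}
The density of $S_n$ is at most $1/(\pi H_n)$. Hence, for every $R > 0$,
$$
\mathbb{P} \Bigl ( \sup_m |S_m| \le R \Bigr ) \, \le \, \mathbb{P} \bigl ( |S_n| \le R \bigr ) \, \le \, \frac{R^2}{H_n} \, \to \, 0, \qquad \text{as } n \to \infty. \qedhere
$$
\end{proof}

The next lemma is our main estimate. It says that the walk is unlikely to enter a given ball if the ball is either very small or very far away:

\begin{lemma}
\label{hitting}
For $a \in \mathbb{C} \setminus \{0\}$, $0 < \varepsilon < 1$ and $N \ge 1$,
$$
\mathbb{P} \Bigl ( \min_{0 \le n \le N} |S_n - a| < \varepsilon \Bigr ) \, \le \, \frac{1 + \sqrt{H_N}}{|a| \log(1/\varepsilon)}.
$$
\end{lemma}

\begin{proof}
Let $X_n = \log|1 - S_n/a|$. Then $X_0 = 0$, and $X_n$ is integrable for $n \ge 1$ because $S_n$ has a Gaussian density. Given $\xi_1, \dots, \xi_n$ and $|\xi_{n+1}|$, the point $S_{n+1}$ is uniformly distributed on a circle centered at $S_n$. As $w \mapsto \log|1 - w/a|$ is subharmonic, $(X_n)$ is a submartingale.

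Denote the event in the lemma by $E$. On $E$, let $\tau$ be the first $n$ for which $|S_n - a| < \varepsilon$, and off $E$, let $\tau = N$. Since $\tau$ is a bounded stopping time, $\mathbb{E} X_\tau \ge \mathbb{E} X_0 = 0$. On the other hand, the inequality $\log(1+x) \le x$ gives
\begin{align*}
X_\tau & \, \le \, \log \varepsilon + \log \frac{1}{|a|} \, \le \, - \log \frac{1}{\varepsilon} + \frac{1}{|a|} && \text{on } E, \\
X_\tau & \, \le \, \log \biggl ( 1 + \frac{|S_N|}{|a|} \biggr ) \, \le \, \frac{|S_N|}{|a|} && \text{off } E.
\end{align*}
Taking expectations, we find that
$$
0 \, \le \, - \mathbb{P}(E) \log \frac{1}{\varepsilon} + \frac{1 + \mathbb{E}|S_N|}{|a|}.
$$
It remains to note that $\mathbb{E}|S_N| \le \sqrt{H_N}$.
\end{proof}

\section{The partial sums shadow the function}
\label{sec:shadowing}

The probabilities $\mathbb{P}(|\xi_k| > k^{1/4}) = e^{-\sqrt{k}}$ have a finite sum, so by the Borel-Cantelli lemma, there is almost surely an $M < \infty$ with
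\begin{equation}
\label{eq:coefficients}
|\xi_k|/\sqrt{k} \le M k^{-1/4}, \qquad k \ge 1.
\end{equation}
In particular, the coefficients of (\ref{eq:f-def}) are bounded, which gives the convergence and holomorphy asserted in Theorem \ref{main-thm}. The following standard estimate for gap series is \cite[Lemma 3.1]{ivrii}. We include its proof.

\begin{lemma}
\label{shadowing}
If (\ref{eq:coefficients}) holds, then there is a constant $C = C(\alpha,M)$ such that
$$
|f(z) - S_n(\zeta)| \le C n^{-1/4}, \qquad \zeta \in \partial\mathbb{D}, \quad n \ge 1, \quad z \in V_\alpha(\zeta,n).
$$
\end{lemma}

\begin{proof}
We have
\begin{align*}
\bigl | z^{2^k} - \zeta^{2^k} \bigr | & \, \le \, 2^k |z - \zeta| \, \le \, A \cdot 2^{k-n}, && k \le n, \\
\bigl | z^{2^k} \bigr | & \, \le \, \exp(-2^{k-n-1}) \, \le \, 2 \cdot 2^{n-k}, && k > n.
\end{align*}
Since $n \le k(1 + |k-n|)$, it follows that
$$
|f(z) - S_n(\zeta)| \, \le \, 2AM \sum_{k=1}^\infty k^{-1/4} \, 2^{-|k-n|} \, \le \, 2AM n^{-1/4} \sum_{l \in \mathbb{Z}} (1+|l|) \, 2^{-|l|},
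$$
and the last sum is finite.
\end{proof}

\section{Almost every point is a Plessner point}
\label{sec:plessner}

We now deduce the first part of the theorem from the unboundedness of the partial sums. In this section, we take $\alpha = \pi/2$.

\begin{proof}[Proof of Theorem \ref{main-thm}{\em (i)}]
{\em Step 1.} By Lemma \ref{unbounded} and Fubini's theorem, almost surely, the sequence $(S_n(\zeta))$ is unbounded for a.e.~$\zeta$. Fix coefficients which have this property and satisfy (\ref{eq:coefficients}). Let $r_n = 1 - 2^{-n}$. As $r_n \zeta \in V_\alpha(\zeta,n)$, Lemma \ref{shadowing} shows that
$$
\limsup_{n \to \infty} |f(r_n \zeta)| = \infty, \qquad \text{for a.e.~} \zeta.
$$
The Fatou points therefore have measure zero, and by Plessner's theorem, a.e.~$\zeta$ is a Plessner point.

\medskip

{\em Step 2.} If $\zeta$ is a Plessner point, then for each $j \ge 1$, we can pick $z_j \in \Gamma_\alpha(\zeta,2^{-j})$ with $|f(z_j)| < 1/j$. The point $z_j$ lies in a piece $V_\alpha(\zeta,n_j)$ with $n_j \ge j$, and this piece also contains $r_{n_j} \zeta$. Applying Lemma \ref{shadowing} to both points, we get
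$$
|f(r_{n_j} \zeta)| \, \le \, 1/j + 2C j^{-1/4} \, \to \, 0.
$$
Hence, $\liminf_{r \to 1} |f(r\zeta)| = 0$.
\end{proof}

\section{Images of Stolz angles have small area}
\label{sec:area}

To prove the remaining two parts together, we measure subsets of the plane with
$$
d\mu(a) = \frac{dm_2(a)}{(1+|a|)^2}.
$$
This measure has the same null sets as $m_2$ and satisfies
\begin{equation}
\label{eq:mu}
\int_{\mathbb{C}} \frac{d\mu(a)}{|a|} = 2\pi, \qquad m_2(F \cap B(0,R)) \le (1+R)^2 \mu(F),
\end{equation}
for any Borel set $F$. The images of Stolz angles and of their truncations are $\sigma$-compact, and hence Borel.

\begin{lemma}
\label{small-images}
Almost surely, for a.e.~$\zeta \in \partial\mathbb{D}$ and all $0 < \alpha < \pi$,
\begin{equation}
\label{eq:small-images}
\mu \bigl ( f(\Gamma_\alpha(\zeta,h)) \bigr ) \to 0, \qquad \text{as } h \to 0.
\end{equation}
\end{lemma}

\begin{proof}
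{\em Step 1.} For $j \ge 1$, set
$$
N_j = 2^{4^j}, \qquad \varepsilon_j = 2^{-3^j}, \qquad K_j(\zeta) = \bigcup_{0 \le n \le N_j} B(S_n(\zeta), \varepsilon_j).
$$
Since $H_{N_j} \le 1 + \log N_j \le 4^j$, Lemma \ref{hitting} gives
$$
\mathbb{P} \bigl ( a \in K_j(\zeta) \bigr ) \, \le \, \frac{1 + 2^j}{|a| \, 3^j \log 2} \, \le \, \frac{3}{|a|} \biggl ( \frac{2}{3} \biggr )^j, \qquad a \ne 0.
$$
Integrating in $a$ with the help of (\ref{eq:mu}), we obtain $\mathbb{E} \, \mu(K_j(\zeta)) \le 6\pi (2/3)^j$ for every $\zeta$. We now sum over $j$ and integrate in $\zeta$. By Fubini's theorem, almost surely,
\begin{equation}
\label{eq:summable}
\sum_{j=1}^\infty \mu(K_j(\zeta)) < \infty, \qquad \text{for a.e.~} \zeta.
\end{equation}

\medskip

{\em Step 2.} Fix coefficients satisfying (\ref{eq:coefficients}), a point $\zeta$ at which the sum in (\ref{eq:summable}) is finite, and any $0 < \alpha < \pi$. If $z \in V_\alpha(\zeta,n)$ with $N_{j-1} \le n < N_j$, then by Lemma \ref{shadowing},
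$$
|f(z) - S_n(\zeta)| \, \le \, C N_{j-1}^{-1/4} \, = \, C \cdot 2^{-4^{j-2}} \, < \, \varepsilon_j,
$$
provided that $j$ is large enough in terms of $C$. In this case, $f(z) \in K_j(\zeta)$. Consequently, for all large $J$,
$$
f \bigl ( \Gamma_\alpha(\zeta, 2^{-N_J}) \bigr ) \subset \bigcup_{j > J} K_j(\zeta).
$$
The $\mu$-measure of the right hand side is at most the tail of the convergent series (\ref{eq:summable}), which proves (\ref{eq:small-images}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}{\em (ii)} and {\em (iii)}]
Fix $f$ and $\zeta$ so that (\ref{eq:small-images}) holds for all $\alpha$.

(ii) The set $R_\alpha(f,\zeta)$ is contained in $f(\Gamma_\alpha(\zeta,h))$ for every $h$, so it is null for $\mu$, and therefore for $m_2$. As these sets increase with $\alpha$, the non-tangential range is a countable union of null sets.

(iii) For any $0 < h < 1$, the set $f(\Gamma_\alpha(\zeta))$ is covered by $f(\Gamma_\alpha(\zeta,h))$ and the bounded set $f(\{|z| \le 1-h\})$. By (\ref{eq:mu}),
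$$
\limsup_{R \to \infty} \frac{m_2 \bigl (f(\Gamma_\alpha(\zeta)) \cap B(0,R) \bigr )}{\pi R^2} \, \le \, \frac{1}{\pi} \, \mu \bigl ( f(\Gamma_\alpha(\zeta,h)) \bigr ).
$$
Letting $h \to 0$ finishes the proof.
\end{proof}

\end{document}
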